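\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Diagonal multi-matrix correlators at weak coupling\\ and hook BPS operators in $\cN=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine, at every $N$, which part of the covariant diagonal basis of free multi-matrix operators stays BPS at weak coupling. When the flavour representation is a hook, we find a complete diagonal basis of BPS operators in closed form. The operators are built from Young diagrams with marked corners, their coefficients do not depend on $N$, and their norms are given by a product formula. For every other flavour representation we prove that no BPS operator has a definite $U(N)$ Young diagram. We also classify the BPS operators with $N$-independent coefficients. Finally, we construct a single conserved charge that is non-degenerate on every Clebsch-Gordan multiplicity space. It fixes the undetermined label of the free basis, and it defines a diagonal basis for the whole $U(3|2)$ eighth-BPS sector at weak coupling.
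\end{abstract}

\tableofcontents

\section{Introduction}

The eighth-BPS sector of $\cN=4$ super Yang-Mills with gauge group $U(N)$ is built from three complex scalars and two fermions, which form the fundamental representation of $U(3|2)$. We will work more generally with $M_1$ bosonic and $M_2$ fermionic matrices $X_a$, with flavour group $U(M_1|M_2)$ and free correlator
\begin{equation}\label{basic}
\big\langle (X_a)^i_j\,(X_b^\dagger)^k_l\big\rangle=\delta_{ab}\,\delta^i_l\,\delta^k_j .
\end{equation}
Spacetime dependence is suppressed throughout.

For one matrix, Schur polynomials diagonalise the two-point function \cite{cjr}. Brown, Heslop and Ramgoolam \cite{bhr} solved the multi-matrix problem at zero coupling with a basis $\cO^{\Lambda\mu,R}_{\beta,\tau}$. Here $R$ and $\Lambda$ are Young diagrams with $n$ boxes for $U(N)$ and the flavour group, and $(\mu,\beta)$ is a flavour state. The label $\tau$ counts the copies of $\Lambda$ in the $S_n$ tensor product $R\otimes R$. They left two questions open. The first is to find a natural diagonalisation on the operators that remain BPS at weak coupling. These are the operators orthogonal to every multi-trace containing a commutator, and we call them \emph{protected}. The second is to find conserved charges that measure the multiplicity labels. Gelfand-Tsetlin Casimirs do this for $\beta$, so the difficulty lies with $\tau$.

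On the first question, protected operators were expressed through symmetrised traces and the inverse of the $\Omega$ factor in \cite{brown,pr}, and through coherent states in \cite{bw}. Neither description is orthogonal. Kimura \cite{kimura} obtained an explicit orthogonal family from Brauer algebras, which is incomplete and not flavour covariant. The closest work to ours is that of Lewis-Brown and Ramgoolam \cite{lbr}, who gave an orthogonalisation algorithm for the quarter-BPS sector. Its output reduces to the free basis for $\Lambda=[n]$ and $[n-1,1]$, where no commutators occur. In the sector with fermions, the one-loop problem was solved in \cite{ddn} in a large $N$ limit with widely separated row lengths.

On the second question, Kimura and Ramgoolam \cite{kr} constructed generalised Casimirs that act on $\tau$. Their cubic charge can be degenerate, as we show in Section~\ref{sec:charge}. The eigenvalue systems of Padellaro, Ramgoolam and Suzuki \cite{prs} determine $R$ and $\Lambda$, and leave $\tau$ to a Gram-Schmidt procedure.

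\subsection{Summary of main results}

Let $h_R$ be the product of the hook lengths of $R$, and let $f_R=h_R\Dim R=\prod_{(i,j)\in R}(N+j-i)$. A \emph{corner} of $R$ is a removable box, and $s(R)$ is the number of corners. Take a list $A=(a_1,\dots,a_k)$ of distinct corners, and any standard tableau $T$ of shape $R$ with $n-k+i$ in the box $a_i$. For one boson $Z$ and one fermion $\psi$ define
\begin{equation}\label{chi}
\chi_{R,A}=\frac1{h_{R\setminus A}}\sum_{\sigma\in S_n}D^R_{TT}(\sigma)\,
\tr\big(\sigma\;Z^{\otimes(n-k)}\otimes\psi^{\otimes k}\big),
\end{equation}
where $D^R$ is Young's orthogonal form. In Section~\ref{sec:11} we prove that these operators, with $R$ having at most $N$ rows and $A$ listed from top to bottom, are a basis of the protected operators made from $Z$ and $\psi$. Their two-point function is
\begin{equation}\label{norm}
\ip{\chi_{R,A}}{\chi_{R',A'}}=\delta_{RR'}\,\delta_{AA'}\;f_R\prod_{a\in A}\kappa_a ,
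\qquad \kappa_a=\frac{h_R}{h_{R\setminus a}} .
\end{equation}
The case $k=0$ is the result of \cite{cjr}.

In Section~\ref{sec:cov} we turn this into a covariant diagonal basis \eqref{covop}, for any flavour group, of all protected operators with hook-shaped $\Lambda=[n-k,1^k]$. All hooks occur for $U(3|2)$. The case $k=2$ gives operators made from three scalars.

In Section~\ref{sec:nonhook} we show that this is everything that survives from the free basis. For $R$ with at most $N$ rows, the dimension of the protected subspace of the $\tau$-space of \cite{bhr} is
\begin{equation}\label{dich}
\begin{cases}\dbinom{s(R)-1}{k}&\text{if }\Lambda=[n-k,1^k],\\[2mm] \ 0&\text{if $\Lambda$ is not a hook.}\end{cases}
\end{equation}
We also show that an operator with $N$-independent coefficients is protected for all $N$ if and only if it is a sum of the operators \eqref{covop} multiplied by polynomials in the $\tr X_a$.

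Section~\ref{sec:charge} treats all $\Lambda$. We define a charge $\cK$ by averaging the Boltzmann operator of an anisotropic oscillator over the symmetries. We prove that it separates all values of $\tau$, for all $n$ at once, and that its compression to any rational flavour-invariant subspace is non-degenerate in the same sense. Section~\ref{sec:sho} uses this to define a complete diagonal basis of protected operators, organised by the states of $N$ particles in a harmonic oscillator. Outside the hook sectors this basis is the solution of a non-degenerate eigenvalue problem, and we do not have it in closed form.

Standard facts about symmetric groups are listed in Appendix~\ref{app:form}, and examples are in Appendix~\ref{app:ex}.

\section{Gauge-invariant and protected operators}\label{sec:setup}

\subsection{The two-point function}

Let $W=\C^{M_1|M_2}$ be the span of the letters $X_a$. The group $S_n$ acts on $W^{\otimes n}$ with a sign for each exchange of fermions. For $b\in\C[S_n]$ and $w\in W^{\otimes n}$ write $[b;w]=\tr(b\,w)$, with the trace taken in $(\C^N)^{\otimes n}$. These operators span the space $\cH$ of gauge invariants of length $n$, and $[\gamma b\gamma^{-1};\gamma w]=[b;w]$ for $\gamma\in S_n$. Wick's theorem and Schur-Weyl duality give \cite{bhr}
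\begin{equation}\label{wick}
\ip{[b;w]}{[b';w']}=\sum_{\gamma\in S_n}\ip{w}{\gamma w'}\sum_R\Dim R\;\Tr_R\big(b^\dagger\gamma b'\gamma^{-1}\big).
\end{equation}
Here $\Tr_R$ is the trace in the $S_n$ irrep $V_R$, of dimension $d_R=n!/h_R$. We identify $\C[S_n]$ with $\bigoplus_R\End V_R$. An operator \emph{has label $R$} if it can be written using only $b\in\End V_R$.

Let $\cU\subset\cH$ be spanned by the multi-traces that contain a graded commutator of two letters. The protected subspace is
\begin{equation}
\cP=\cU^\perp .
\end{equation}
This is also the kernel of the one-loop dilatation operator \cite{beisert}, which is a positive sum of terms $CC^\dagger$ with $C$ a matrix element of a graded commutator.

Two central elements of $\C[S_n]$ will act on operators by multiplying $b$. They are the sum of transpositions $T_2$, which is Hermitian, and
\begin{equation}\label{omega}
\Omega=\sum_\sigma N^{\#\text{cycles}(\sigma)}\sigma=N^n+N^{n-1}T_2+\cdots .
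\end{equation}
Both are scalars on operators with label $R$, and the value of $\Omega$ is $f_R$. Replacing $\Dim R$ by $1/h_R$ in \eqref{wick} defines the planar pairing $(\ ,\ )$ on formal multi-traces. Distinct multi-traces are orthogonal in it, and $\ip{\cO}{\cO'}=(\Omega\cO,\cO')$. The planar orthogonal complement of $\cU$ is the span $\cS$ of products of symmetrised traces. Therefore \cite{brown,pr}
\begin{equation}\label{PS}
\cP=\Omega^{-1}\cS\qquad(N\ge n).
\end{equation}

\subsection{Independence of the flavour group}\label{sec:indep}

Schur-Weyl duality for superalgebras \cite{br} states that $W^{\otimes n}=\bigoplus_\Lambda W_\Lambda\otimes V_\Lambda$. The sum is over diagrams with $\Lambda_{M_1+1}\le M_2$, and the $W_\Lambda$ are inequivalent irreducible highest weight representations. It follows that
\begin{equation}
\cH=\bigoplus_\Lambda W_\Lambda\otimes\cM_\Lambda,\qquad
\cM_\Lambda=\bigoplus_R\cM_{R,\Lambda},\qquad
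\cM_{R,\Lambda}=\Hom_{S_n}(V_\Lambda,\End V_R),
\end{equation}
where $R$ has at most $N$ rows. The label $\tau$ runs over a basis of $\cM_{R,\Lambda}$.

Two multi-traces that differ by reordering letters inside traces are equal modulo $\cU$. In fact $\cU$ is spanned by the $[\sigma-\sigma';w]$ for which the cycles of $\sigma$ and $\sigma'$ define the same set partition. The span of these $\sigma-\sigma'$ is invariant under conjugation and does not refer to $W$. Hence $\cP=\bigoplus W_\Lambda\otimes\cP_\Lambda$, with subspaces $\cP_\Lambda\subset\cM_\Lambda$ that are the same for all flavour groups.

We may therefore study $\cP_\Lambda$ using any $W$ for which $W_\Lambda\neq0$. We use $W=\C^{1|1}$ for hooks and $W=\C^{n|0}$ for the other diagrams.

\section{One boson and one fermion}\label{sec:11}

In this section the letters are $Z$ and $\psi$. The flavour algebra contains the odd derivations $Q:Z\mapsto\psi$ and $Q^\dagger:\psi\mapsto Z$, with
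\begin{equation}\label{susy}
QQ^\dagger+Q^\dagger Q=n .
\end{equation}
Both preserve $\cU$, so both preserve $\cP$. We put $m=n-k$ and $w_k=Z^{\otimes m}\otimes\psi^{\otimes k}$. The fermionic slots are $F=\{m+1,\dots,n\}$.

\subsection{Counting}

Modulo $\cU$ a trace with two fermions vanishes, since they can be moved together and $\psi\psi=\frac12\{\psi,\psi\}$. So $\cH/\cU$ is spanned by products of the traces $\tr Z^l$ and $\tr(Z^{l-1}\psi)$. Traces of the second kind are odd, so each appears at most once.

Such a product is specified by a partition $R$ of $n$ with $k$ of its distinct row lengths marked. Distinct row lengths correspond to corners. The protected space with $k$ fermions therefore satisfies
\begin{equation}\label{count}
\dim\cP_k\le\sum_{R\vdash n}\binom{s(R)}{k}.
\end{equation}

\subsection{Operators}

Let $e_T=h_R^{-1}\sum_\sigma D^R_{TT}(\sigma)\sigma$, which is the projector onto the vector $|T\rangle\in V_R$. With $r=R\setminus A$, the definition \eqref{chi} reads
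\begin{equation}
\chi_{R,A}=\frac{h_R}{h_r}\,[e_T;w_k].
\end{equation}
We need three properties.

First, $e_T$ may be replaced by its average under conjugation by $S_m$. By Schur's lemma the average is $d_r^{-1}\sum e_{T'}$, summed over the tableaux $T'$ that agree with $T$ on $F$. Thus $\chi_{R,A}$ does not depend on the choice of $T$.

Second, let $T$ be any standard tableau, let $i,i+1\in F$, and let $T'$ be $T$ with these two entries exchanged. Set $e_{T'}=0$ if $T'$ is not standard. The transposition $(i,i+1)$ commutes with $e_T+e_{T'}$ and changes the sign of $w_k$. Hence
\begin{equation}\label{swap}
[e_T;w_k]+[e_{T'};w_k]=0 .
\end{equation}
In particular $\chi_{R,A}$ is antisymmetric in the list $A$.

Third, if $e$ commutes with $S_m$ then $Q[e;w_k]=m[e;w_{k+1}]$. Apply this to the averaged projector, and group the tableaux $T'$ by the corner $b$ of $r$ that holds $m$. Each group has $d_{r\setminus b}$ members, and $m\,d_{r\setminus b}/d_r=h_r/h_{r\setminus b}$. If $b$ is not a corner of $R$, it is adjacent to a box of $A$. We can move that box to the front of the list, and the term then vanishes by \eqref{swap} with $i=m$. What remains is
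\begin{equation}\label{Qchi}
Q\,\chi_{R,A}=\sum_{b}\chi_{R,(b,A)},
\end{equation}
where $b$ runs over the corners of $R$ not in $A$.

\subsection{Orthogonality to commutators}

Let $\cU_\psi$ be spanned by the multi-traces with two adjacent fermions. For a word $u$ and a multi-trace $g$,
\begin{equation}
Q^\dagger\big(\tr(\psi\psi u)\,g\big)=\tr([Z,\psi]u)\,g\quad\text{modulo }\cU_\psi .
\end{equation}
So $\cU=\cU_\psi+Q^\dagger\cU_\psi$. The span of the $\chi_{R,A}$ is closed under $Q$ by \eqref{Qchi}. It is therefore enough to show that every $\chi_{R,A}$ is orthogonal to $\cU_\psi$.

We may assume $k\ge2$. After relabelling slots, a multi-trace in $\cU_\psi$ is $\pm[\sigma;w_k]$ with $\sigma(n)=m+1$. This condition is preserved by $S_m$ conjugation. It says that $\sigma=\pi\sigma'$ with $\pi=(m+1,n)$ and $\sigma'\in S_{n-1}$. By \eqref{wick} we have to prove
\begin{equation}\label{goal}
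\Tr_R(B\pi\sigma')=0,\qquad B=\sum_{\gamma\in S_F}\sgn(\gamma)\,\gamma e_T\gamma^{-1},
\end{equation}
where $S_F$ is the group of permutations of $F$.

Let $y_i=\sum_{j<i}(j\,i)$ be the Jucys-Murphy elements, which commute with $e_T$. For $i\in F$ define
\begin{equation}
\xi_i=\sum_{j\le m}(j\,i),\qquad t_i=\sum_{j\in F\setminus i}(i\,j),\qquad z_i=\xi_i+\tfrac12t_i .
\end{equation}
The $z_i$ are Drinfeld's generators of the degenerate affine Hecke algebra \cite{drinfeld}. We only use the two evident relations
\begin{equation}
\gamma z_i\gamma^{-1}=z_{\gamma(i)}\quad(\gamma\in S_F),\qquad
z_i=y_i+\tfrac12\sum_{j\in F\setminus i}\operatorname{sign}(j-i)\,(i\,j).
\end{equation}
They give
\begin{equation}
[z_i,B]=\tfrac12\sum_{j\in F\setminus i}\ \sum_{\gamma\in S_F}\sgn(\gamma)\,
\operatorname{sign}\big(\gamma^{-1}(j)-\gamma^{-1}(i)\big)\,\big[(i\,j),\gamma e_T\gamma^{-1}\big].
\end{equation}
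Under $\gamma\to(i\,j)\gamma$ each of the three factors changes sign. The terms cancel in pairs, so $[z_i,B]=0$.

Since $B$ anticommutes with $t_i$, this is the statement $(\xi_i+t_i)B=B\xi_i$. Now set $i=n$. We have $\xi_n+t_n=y_n$ and $\xi_n\pi=\pi y_{m+1}$, so
\begin{equation}\label{inter}
y_n\,(B\pi)=(B\pi)\,y_{m+1}.
\end{equation}

Expand the trace in \eqref{goal} as a sum of products $\langle T_1|B\pi|T_3\rangle\langle T_3|\sigma'|T_1\rangle$ over pairs of tableaux, and write $c_T(i)$ for the content of the box holding $i$. A non-zero term must satisfy three conditions.
\begin{itemize}
\item By \eqref{inter}, $c_{T_1}(n)=c_{T_3}(m+1)$.
\item Since $\sigma'$ commutes with $y_n$, $c_{T_1}(n)=c_{T_3}(n)$.
\item The entries $F$ of $T_3$ fill $A$, because $S_F$ preserves the shape filled by $1,\dots,m$.
\end{itemize}
Together these say that two different corners of $R$ have the same content, which is impossible. This proves \eqref{goal}. Every $\chi_{R,A}$ is therefore protected, at every $N$.

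\subsection{Correlators and completeness}

By \eqref{wick}, operators with different $R$ or different $k$ are orthogonal. So are operators with different $r=R\setminus A$, since $S_m\times S_F$ preserves $r$. It remains to find the norms $\nu_A=\ip{\chi_{R,A}}{\chi_{R,A}}$.

Take $N\ge n$ first. For $k=0,1$ we use $\sum_{\gamma\in S_m}\Tr_R(e_T\gamma e_T\gamma^{-1})=m!/d_r=h_r$, which gives
\begin{equation}
\nu_\emptyset=f_R,\qquad \nu_{(a)}=f_R\,\kappa_a .
\end{equation}
Now let $k\geq2$ and suppose that \eqref{norm} holds with fewer than $k$ fermions. Those operators are non-zero and orthogonal, so they are bases of the corresponding protected spaces by \eqref{count}. Write $A=(a,b,A')$ and take the matrix element of \eqref{susy} between the orthogonal states $\chi_{R,(a,A')}$ and $\chi_{R,(b,A')}$. In the term $QQ^\dagger$ insert the basis of $\cP_{k-2}$. By \eqref{Qchi} only $\chi_{R,A'}$ contributes to it, and only $\chi_{R,A}$ contributes to $Q^\dagger Q$. We find
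\begin{equation}
0=\frac{\nu_{(a,A')}\,\nu_{(b,A')}}{\nu_{A'}}-\nu_A .
\end{equation}
This proves \eqref{norm}, and with it completeness, by induction on $k$.

For $N<n$, formula \eqref{norm} still holds because $\nu_A/\Dim R$ does not depend on $N$. Let $\cO=\sum_R\cO_R$ be protected at rank $N$, where the $R$ have at most $N$ rows. By \eqref{wick}, the operator $\sum_R\big(f_R(N)/f_R(n)\big)\cO_R$ has the same overlaps with multi-traces at rank $n$ as $\cO$ has at rank $N$. It is therefore protected at rank $n$, and each $\cO_R$ is a combination of the $\chi_{R,A}$. So the only effect of finite $N$ on the basis is to remove the diagrams with more than $N$ rows.

\section{Covariant operators for hook representations}\label{sec:cov}

\subsection{Highest weight states}

Fix $R$ and number its corners $1,\dots,s$ from the top. Identify $\chi_{R,A}$ with the monomial $\theta_{a_1}\cdots\theta_{a_k}$ in Grassmann variables $\theta_1,\dots,\theta_s$. By \eqref{norm}, the metric is $f_R$ times the one induced by $\ip{\theta_a}{\theta_b}=\kappa_a\delta_{ab}$. By \eqref{Qchi}, $Q$ is multiplication by $\theta=\sum_a\theta_a$. The kernel of $Q^\dagger$ is then the exterior algebra of $\theta^\perp$.

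A standard orthogonal basis of $\theta^\perp$ is given by the Helmert vectors
\begin{equation}
\eta_j=\frac{\theta_1+\dots+\theta_j}{K_j}-\frac{\theta_{j+1}}{\kappa_{j+1}}\equiv\sum_a\eta_{ja}\theta_a,
\qquad K_j=\kappa_1+\dots+\kappa_j,
\end{equation}
for $1\le j\le s-1$. Their squared norms are $K_{j+1}/(K_j\kappa_{j+1})$.

For $U(1|1)$, the representation $\Lambda=[m,1^k]$ consists of a state with $k$ fermions annihilated by $Q^\dagger$, together with its image under $Q$. Hence the products $\prod_{j\in\tau}\eta_j$, with $\tau$ a $k$-element subset of $\{1,\dots,s(R)-1\}$, give an orthogonal basis of $\cP_\Lambda$ as $R$ and $\tau$ vary. This proves the first line of \eqref{dich}, and shows that $\cP_\Lambda$ is the direct sum of its intersections with the $\cM_{R,\Lambda}$.

\subsection{General flavour group}

Let $W$ be arbitrary. Take $w\in W^{\otimes n}$ invariant under $S_m$ and transforming by the sign under $S_F$. Define
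\begin{equation}\label{covop}
\cO^{R}_{\tau}(w)=\sum_{|A|=k}\frac{\det(\eta_{ja})_{j\in\tau,\,a\in A}}{h_{R\setminus A}}
\sum_{\sigma\in S_n}D^R_{T_AT_A}(\sigma)\,\tr(\sigma\,w),
\end{equation}
where $A$ is in increasing order and $T_A$ is a tableau as in \eqref{chi}. For $w=w_k$ this is the highest weight state just found.

We can write $\cO^R_\tau(w)=[b_\tau;w]$, where $b_\tau\in\End V_R$ is invariant under $S_m$ conjugation and alternating under $S_F$ conjugation. By the Pieri rule, such an element has components only in $[m,1^k]$ and $[m+1,1^{k-1}]$. A component of the second type would contribute a non-zero $Q$-descendant to $[b_\tau;w_k]$, so it is absent. Thus $b_\tau$ is the image, under an intertwiner in $\cP_\Lambda$, of the unit vector $v\in V_\Lambda$ with the same symmetry. Up to normalisation, its matrix elements are Clebsch-Gordan coefficients of the kind used in \cite{bhr}.

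By Section~\ref{sec:indep}, the operators \eqref{covop} with fixed $(R,\tau)$ span one protected multiplet $W_\Lambda$, and these multiplets span all protected operators of type $\Lambda$. Schur's lemma gives $\Tr_R(b_\tau^\dagger\gamma b_{\tau'}\gamma^{-1})=\Tr_R(b_\tau^\dagger b_{\tau'})\ip{v}{\gamma v}$. We insert this in \eqref{wick} and fix the constant from the case $w=w'=w_k$. The result is
\begin{equation}\label{covnorm}
\ip{\cO^R_\tau(w)}{\cO^{R'}_{\tau'}(w')}=\delta_{RR'}\delta_{\tau\tau'}\;f_R\prod_{j\in\tau}\frac{K_{j+1}}{K_j\,\kappa_{j+1}}
\times\frac1{m!\,k!}\sum_{\gamma\in S_n}\ip{v}{\gamma v}\ip{w}{\gamma w'} .
\end{equation}
The last factor depends only on flavour. It equals $1$ for $w=w'=w_k$. It also equals $1$ when $w=w'$ is the unit vector along $X_1^{\otimes m}\otimes(X_2\wedge\dots\wedge X_{k+1})$ with bosonic letters, which gives the $U(M_1)$ highest weight state.

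\section{Representations that are not hooks}\label{sec:nonhook}

We now prove two converse statements.
\begin{itemize}
\item[(a)] At any $N$, a protected eigenvector of $T_2$ has components only in hook representations. An operator with label $R$ is an eigenvector of $T_2$, so this gives the second line of \eqref{dich}.
\item[(b)] An operator with $N$-independent coefficients that is protected for infinitely many $N$ is a sum of operators \eqref{covop} times polynomials in the $\tr X_a$. We count the constant $1$ as the case $n=0$ of \eqref{covop}.
\end{itemize}
By Section~\ref{sec:indep} we may take all letters to be bosonic, with $W=\C^n$.

Both statements come from studying a linear functional $\ell$ on formal multi-traces of length $n$, under one of the hypotheses
\begin{equation}
\text{(I)}\quad\ell(\cU)=0,\ \ \ell(T_2\,\cU)=0;\qquad\qquad
\text{(II)}\quad\ell(\cU)=0,\ \ \ell\circ T_2=t\,\ell .
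\end{equation}
Here $t$ is a number, and (II) implies (I). We use the cut-and-join description of $T_2$. A trace of length $l$ has $l$ gaps between cyclically consecutive letters, and $T_2$ is a sum over unordered pairs of gaps. Two gaps in the same trace cut it into two traces. Two gaps in different traces join them.

\subsection{Reduction to two antisymmetric pairs}

Since $\ell(\cU)=0$, the order of letters within a trace does not affect $\ell$. We may therefore encode multi-traces as monomials in commuting variables, writing $\alpha_i$ for a letter $\alpha\in W$ placed in the trace numbered $i$. For example, $\alpha_1\beta_1\alpha_2$ stands for $\tr(\alpha\beta)\tr(\alpha)$. A word $u$ placed in trace $i$ is written $u_i$. The value of $\ell$ is unchanged when traces are renumbered. Put
\begin{equation}
[ij]_{\alpha\beta}=\alpha_i\beta_j-\beta_i\alpha_j ,
\end{equation}
and write $[ij]$ when the letters are $\alpha,\beta$.

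A diagram $\Lambda$ that is not a hook contains $[2,2]$, so the restriction of $V_\Lambda$ to $S_4$ contains $V_{[2,2]}$. The $[2,2]$ part of $W^{\otimes4}$ is irreducible under $GL(W)\times S_4$ and contains the tensors $(\alpha\wedge\beta)^{\otimes2}$. Hence the $\Lambda$ part of $W^{\otimes n}$ lies in the span of permutations of tensors $(\alpha\wedge\beta)^{\otimes 2}\otimes w'$. A non-hook operator with given trace lengths is therefore encoded by a combination of products $[ij][kl]\,h$ with those trace lengths, where $h$ is a monomial.

We will show that
\begin{equation}\label{claim}
\ell\big([ij][kl]\,h\big)=0 .
\end{equation}
Under (II) this holds always. Under (I) it holds when each of the traces $i,j,k,l$ has length at least two. There are three cases, according to the number of distinct traces among $i,j,k,l$. A factor $g$ will denote any product of further traces.

\subsection{Two traces}

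Apply $T_2$ to $\tr([\alpha,\beta]\,u\,[e,f]\,v)\,g\in\cU$, where $e,f$ are letters and $u,v$ are words. Every pair of gaps leaves a commutator intact, except for the pair inside the two commutators. That pair gives $-[12]_{\alpha\beta}[12]_{ef}\,u_1v_2\,g$. So under (I)
\begin{equation}\label{two}
\ell\big([12]_{\alpha\beta}[12]_{ef}\,h\big)=0\qquad\text{for all }h .
\end{equation}

\subsection{Three traces}

Fix $g$ and define
\begin{equation}
\Gamma(u;v,v')=\ell\big([01][02]\,u_0v_1v'_2\,g\big),
\end{equation}
which is symmetric in $v$ and $v'$. We derive three relations.

Write $(Y_1,Y_2)=(\alpha,\beta)$ and consider
\begin{equation}
G(p,u)=\epsilon^{ab}\epsilon^{cd}\tr(Y_aY_c\,p)\tr(Y_bY_d\,u)\,g
\end{equation}
for words $p,u$. By \eqref{two}, $\ell$ vanishes on $G$, and on every term of $T_2G$ in which $Y_a,Y_c$ share a trace and $Y_b,Y_d$ share a trace. The remaining terms cut one of the two displayed traces between its two $Y$'s and at one other gap. This gives the first relation,
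\begin{equation}\label{R1}
\ell\big(T_2G(p,u)\big)=\sum_{p=p'p''}\Gamma(u;p',p'')+\sum_{u=u'u''}\Gamma(p;u',u''),
\end{equation}
where empty subwords are allowed.

Next, $G(vefv',u)-G(vfev',u)$ lies in $\cU$, so the two values of \eqref{R1} agree under (I). Their right-hand sides differ only in the term that cuts between $e$ and $f$. Hence
\begin{equation}\label{R2}
\Gamma(u;ev,fv')=\Gamma(u;fv,ev').
\end{equation}

Finally there is the polynomial identity
\begin{equation}
e_2[01]+e_0[12]=\beta_1[02]_{\alpha e}+\alpha_1[02]_{e\beta}.
\end{equation}
Multiply it by $[02]\,u_0v_1v_2'\,g$. The right-hand side is annihilated by $\ell$ because of \eqref{two}. Since $[12][02]=[21][20]$, we obtain
\begin{equation}\label{R3}
\Gamma(u;v,ev')=-\Gamma(v';v,eu).
\end{equation}

Three applications of \eqref{R3} followed by \eqref{R2} give
\begin{align}
\Gamma(u;fv,ev')&=-\Gamma(v';fv,eu)=\Gamma(v;fv',eu)\nonumber\\
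&=-\Gamma(u;fv',ev)=-\Gamma(u;fv,ev').
\end{align}
So $\Gamma(u;v,v')=0$ when $v$ and $v'$ are both non-empty. This is \eqref{claim} under (I).

Under (II) the left-hand side of \eqref{R1} is $t\,\ell(G)=0$. Define $E(u,p)=2\Gamma(u;p,\emptyset)$ for $p\neq\emptyset$, and $E(u,\emptyset)=\Gamma(u;\emptyset,\emptyset)$. By what has just been shown, \eqref{R1} becomes
\begin{equation}
E(u,p)=-E(p,u).
\end{equation}
Combining this with \eqref{R3} we get $E(u,ev)=-E(v,eu)=E(eu,v)$. Letters can thus be moved freely from the second argument to the first, so $E(u,p)=E(up,\emptyset)$ is also symmetric. Hence $E=0$, and $\Gamma$ vanishes identically.

\subsection{Four traces}

We must treat $[12][34]\,h$. If $h$ does not involve the traces $1,\dots,4$, renumbering $1\leftrightarrow2$ shows that $\ell$ vanishes. Otherwise we may assume $h=e_3h'$ for some letter $e$. Write $p\equiv p'$ if $\ell(ph')=\ell(p'h')$. All the polynomials below have the same degree in each trace as $e_3[12][34]$, so the restriction on lengths under (I) is respected.

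Introduce three-component vectors
\begin{equation}
{\bf x}_i=(\alpha_i,\beta_i,e_i),\qquad {\bf r}_i={\bf x}_3\times{\bf x}_i .
\end{equation}
Every bivector in three dimensions is decomposable. So for a constant vector $\bf n$, the product ${\bf n}\cdot{\bf r}_i$ is a bracket $[3i]_{\alpha'\beta'}$, with $\alpha',\beta'$ depending only on $\bf n$. The three-trace case gives $({\bf n}\cdot{\bf r}_i)({\bf n}\cdot{\bf r}_k)\,x_j^\rho\equiv0$ whenever $\{i,j,k\}=\{1,2,4\}$. Polarising in $\bf n$,
\begin{equation}\label{polar}
(r_i^\mu r_k^\nu+r_i^\nu r_k^\mu)\,x_j^\rho\equiv0 .
\end{equation}

Let $J_{ijk}=({\bf r}_i\cdot{\bf x}_j)\,[3k]$, and note that $[3k]$ is the third component of ${\bf r}_k$. Then $J_{ijk}=-J_{jik}$ identically, and $J_{ijk}\equiv-J_{kji}$ by \eqref{polar}. So $J_{124}\equiv J_{241}\equiv J_{412}$. On the other hand Cramer's rule reads
\begin{equation}
({\bf r}_1\cdot{\bf x}_2)\,{\bf x}_4+({\bf r}_2\cdot{\bf x}_4)\,{\bf x}_1+({\bf r}_4\cdot{\bf x}_1)\,{\bf x}_2=\det({\bf x}_1,{\bf x}_2,{\bf x}_4)\,{\bf x}_3 ,
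\end{equation}
and its cross product with ${\bf x}_3$ gives $J_{124}+J_{241}+J_{412}=0$. Therefore
\begin{equation}
0\equiv J_{124}=\big(e_1[23]+e_2[31]+e_3[12]\big)[34].
\end{equation}
The first two terms are covered by the three-trace case. Hence $e_3[12][34]\equiv0$, which completes the proof of \eqref{claim}.

\subsection{The classification}

For (a), let $\cO$ be a protected eigenvector of $T_2$. Then $\ell=\ip{\cO}{\cdot\,}$ satisfies (II). So $\cO$ is orthogonal to every non-hook operator, as required.

For (b), write the operator as $\sum_j[b_j;w_j]$, with $\sum_j b_j\otimes w_j$ invariant under $S_n$ and the $w_j$ linearly independent. It is protected exactly when each $[b_j;X_1\otimes\dots\otimes X_n]$ is. So it suffices to treat an operator $\cO$ in which $n$ bosonic letters each occur once, and to substitute the $w_j$ afterwards.

By \eqref{PS}, $\Omega\,\cO\in\cS$ for infinitely many $N$. The two leading coefficients in \eqref{omega} then give $\cO\in\cS$ and $T_2\cO\in\cS$. Thus $\ell=(\cO,\cdot\,)$ satisfies (I). Expand
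\begin{equation}
\cO=\sum_{I\subset\{1,\dots,n\}}\cO_I\prod_{i\notin I}\tr X_i ,
\end{equation}
where $\cO_I\in\cS$ has no traces of length one. Let $\cO'_I$ be the non-hook part of $\cO_I$. It also has no traces of length one, so \eqref{claim} gives
\begin{equation}
0=\ell\Big(\cO_I'\prod_{i\notin I}\tr X_i\Big)=(\cO_I',\cO_I').
\end{equation}
Hence $\cO_I$ lies in the hook part of $\cS$. By Section~\ref{sec:cov} the hook part of $\cP$ is spanned by eigenvectors of $\Omega$, so by \eqref{PS} it coincides with the hook part of $\cS$. This proves (b).

Conversely, commutators involve only the traceless parts of the matrices, so multiplication by $\tr X_a$ preserves $\cP$. This decoupling is discussed for the full one-loop spectrum in \cite{prs2}. Every operator described in (b) is therefore protected for all $N$.

\section{A conserved charge for the multiplicity label}\label{sec:charge}

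\subsection{Reduced multi-matrix model}

Reducing the free theory on $S^3$ replaces each $(X_a)^i_j$ by a creation operator. We label these modes by $p=(a,i,j)$ and write $\hat n_p$ for their number operators. Before the Gauss law is imposed, the symmetry is $U(N)_L\times U(N)_R\times U(M_1|M_2)$. The Fock space at level $n$ decomposes as
\begin{equation}\label{fock}
\bigoplus_{R,S,\Lambda}E_{RS\Lambda}\otimes\cM_{RS\Lambda},\qquad
E_{RS\Lambda}=V_R^{U(N)}\otimes\overline{V}{}_S^{U(N)}\otimes W_\Lambda .
\end{equation}
Gauge singlets have $R=S$, and $\cM_{RR\Lambda}$ is the $\tau$-space $\cM_{R,\Lambda}$.

The cubic charge of \cite{kr} contracts a $U(N^2)$ generator with generators of $U(N)_L$ and $U(N)_R$. To see that it can be degenerate, take two bosons, $N=4$ and $R=[4^4]$. Both $U(N)$ groups act by powers of the determinant, so the charge is a scalar. The states are the quartic polynomials in the five coefficients of $\det(z_1X_1+z_2X_2)$. They form $\Sym^4(\Sym^4\C^2)$, which contains $\Lambda=[12,4]$ twice.

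We use instead a charge of unbounded degree. For positive numbers $q_p$ let $G_q=\prod_pq_p^{\hat n_p}$. For bosonic flavours define the Haar average
\begin{equation}\label{haar}
\cK=\int_{U(N)\times U(N)\times U(M_1)}dg\;\;g\,G_q\,g^{-1}.
\end{equation}
By Schur's lemma, $\cK$ acts on each summand of \eqref{fock} as $1\otimes K$, where
\begin{equation}\label{Kdef}
\ip{\phi}{K\phi}=\frac1{\dim E}\sum_u\ip{u\otimes\phi}{G_q\,u\otimes\phi}
\end{equation}
and $u$ runs over an orthonormal weight basis of $E=E_{RS\Lambda}$. When fermions are present we take \eqref{Kdef} as the definition. In both cases $\cK$ is the projection of $G_q$, in the trace form, onto the commutant of the symmetry. It is Hermitian, conserved and gauge invariant, and it involves no choice of Clebsch-Gordan coefficients.

We take
\begin{equation}\label{primes}
q_p=\exp(-\sqrt{\wp_p}),
\end{equation}
where the $\wp_p$ are the primes $2,3,5,\dots$, assigned to the modes in lexicographic order. Square roots of distinct primes are linearly independent over $\mathbb Q$. The $q_p$ are therefore algebraically independent, by the Lindemann-Weierstrass theorem.

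\subsection{Non-degeneracy}

Let $\cY=\bigoplus_\Lambda W_\Lambda\otimes\cY_\Lambda$ be any flavour-invariant subspace of $\cH$ spanned by polynomials with rational coefficients, and let $\Pi$ be the orthogonal projector onto it. We claim that \emph{$\Pi\cK\Pi$ has simple spectrum on every $\cY_\Lambda$.}

Regard the $q_p$ as variables for the moment. In the monomial basis, the symmetry generators and the metric are rational matrices. So the projection onto the commutant, the projector $\Pi$, and the space of highest weight vectors of type $\Lambda$ in $\cY$ are all defined over $\mathbb Q$. The discriminant of the characteristic polynomial on $\cY_\Lambda$ is then a polynomial in the $q_p$ with rational coefficients. If it is not identically zero, it cannot vanish at \eqref{primes}. It therefore suffices to find one choice of $q$, which may depend on $n$, with simple spectrum.

Choose $q_p=t^{\omega_p}$ with $t$ large and
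\begin{equation}
\omega_{(a,i,j)}=-(a+i+j)+\varepsilon_{(a,i,j)},\qquad 0<\varepsilon_p<1/n ,
\end{equation}
where $1$ and the $\varepsilon_p$ are linearly independent over $\mathbb Q$. On an occupation number state $|{\bf m}\rangle$ of level $n$, $G_q$ has the value $t^{\omega\cdot\bf m}$. These exponents are all different.

The integer part of $\omega$ defines a Cartan generator of the symmetry. On $E_{RR\Lambda}$ its largest eigenvalue belongs to a single extremal weight vector $u_R$, and all other eigenvalues are smaller by at least $1$. The $\varepsilon_p$ contribute between $0$ and $1$ to each exponent. So every exponent occurring in $u_R\otimes\phi$ exceeds every exponent occurring in $u\otimes\phi$ for $u\ne u_R$. Since $\|u\otimes\phi\|=\|\phi\|$, the term $u=u_R$ is the largest in \eqref{Kdef} for all $t\geq1$. For $\phi=\sum_R\phi_R\in\cM_\Lambda$ this gives
\begin{equation}\label{comp}
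\ip{\phi}{K\phi}\asymp\sum_{\bf m}t^{\omega\cdot\bf m}\,|\lambda_{\bf m}(\phi)|^2,
\qquad\lambda_{\bf m}(\phi)=\sum_R\langle{\bf m}|u_R\otimes\phi_R\rangle .
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants independent of $\phi$ and $t\ge1$. At most one $R$ contributes to each $\lambda_{\bf m}$, because the $U(N)_L$ weight of $u_R$ is $R$.

Now restrict to $\cY_\Lambda$. Go through the $\lambda_{\bf m}$ in order of decreasing exponent, keeping each one that is linearly independent of those already kept. The $\lambda_{\bf m}$ have no common kernel, so this produces a basis $\lambda_1,\dots,\lambda_d$ of the dual of $\cY_\Lambda$, with exponents $\rho_1>\dots>\rho_d$. Each discarded term is bounded by a constant times the sum of the kept terms before it. Hence
\begin{equation}
\ip{\phi}{K\phi}\asymp\sum_{i=1}^dt^{\rho_i}|\lambda_i(\phi)|^2,\qquad
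\ip\phi\phi\asymp\sum_{i=1}^d|\lambda_i(\phi)|^2 .
\end{equation}
By the min-max principle, the $i$th eigenvalue is $\asymp t^{\rho_i}$. The eigenvalues are therefore distinct for large $t$, which proves the claim.

For $\cY=\cH$ this says that $\cK$ measures $\tau$. Together with the Gelfand-Tsetlin Casimirs it determines each operator of the free covariant basis up to normalisation. The spaces $\cM_{R,\Lambda}$ do not depend on $N$ or $W$, and their metrics change only by a scale. So the eigenbasis obtained at $N=n$ and $W=\C^n$ can be used for all $N$ and $W$ if $N$-independent coefficients are wanted.

\section{Chiral ring and $N$ particles in an oscillator}\label{sec:sho}

For bosonic matrices, restriction to diagonal matrices maps the gauge invariants onto the $S_N$-invariant polynomials in the eigenvalues, and its kernel is exactly $\cU$ \cite{vaccarino,domokos}. The multilinear case of this theorem implies it for every $W$. The image is the state space of $N$ identical particles in an oscillator with modes $W$.

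The \emph{shape} of a monomial is the decreasing list of the excitation numbers of the $N$ particles. Order the shapes lexicographically. Let $\mathcal C_R\subset\cH$ consist of the operators whose restriction contains only shapes up to $R$. Let $\cP^R$ be the orthogonal complement in $\mathcal C_R$ of the preceding space, or of $\cU$ when $R$ is the first shape. Then
\begin{equation}\label{PR}
\cP=\bigoplus_R\cP^R,\qquad \cP^R\cong\bigotimes_{l\geq1}\Sym^{m_l}\big(\Sym^lW\big),
\end{equation}
where the sum is orthogonal, $m_l$ is the number of rows of length $l$ in $R$, and the symmetric powers are graded. Attaching a Young diagram to protected states by ordered orthogonalisation is the idea of \cite{lbr}, where it is developed for $U(2)$.

Each $\cP^R$ is rational and flavour invariant, so Section~\ref{sec:charge} applies to it. The eigenvalue $\nu$ of the compression of $\cK$ separates all copies of $W_\Lambda$ in $\cP^R$. Normalising the eigenvectors gives a complete basis of protected operators with
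\begin{equation}
\ip{\mathcal B^{\Lambda\mu,R}_{\beta,\nu}}{\mathcal B^{\Lambda'\mu',R'}_{\beta',\nu'}}
=\delta^{\Lambda\Lambda'}\delta^{\mu\mu'}\delta^{RR'}\delta_{\beta\beta'}\delta_{\nu\nu'} .
\end{equation}
It exists for all $N$, $n$ and $U(M_1|M_2)$. Given \eqref{primes}, it is unique up to phases.

In the hook sectors the orthogonalisation in \eqref{PR} is solved by our formulae. The shapes occurring in an operator with label $R$ are weights of $V_R^{U(N)}$, so $\cO^R_\tau(w)\in\mathcal C_R$. For $W=\C^{1|1}$ each non-trivial factor in \eqref{PR} has two states, with zero and one fermions. So $[n-k,1^k]$ occurs $\binom{s(R)-1}{k}$ times in $\cP^R$. By this count and \eqref{covnorm}, induction on $R$ shows that the operators \eqref{covop} span the hook part of $\cP^R$. In particular $\chi_{R,A}$ carries the labels of the oscillator state in which particle $i$ has $R_i$ quanta, one of them fermionic if row $i$ ends in $A$.

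For all other $\Lambda$, Section~\ref{sec:nonhook} shows that the label $R$ in \eqref{PR} is never the label measured by the $U(N)_L$ Casimirs. The mixing of free-field Young diagrams in the operators of \cite{lbr} therefore cannot be removed by any other choice of basis.

\section{Conclusions and open questions}

The diagonalisation by $U(N)$ Young diagrams persists at weak coupling precisely in the hook representations of the flavour group. There the protected operators are given by \eqref{chi} and \eqref{covop}, and each corner of the diagram carries one free fermionic mode. In the remaining representations every protected operator mixes Young diagrams. For all representations, the charge $\cK$ removes the arbitrariness in the multiplicity labels, at zero and at weak coupling.

Our statements concern the orthogonal complement of the commutators, that is, the kernel of the one-loop dilatation operator. Their use at strong coupling relies on the non-renormalisation arguments reviewed in \cite{bhr}, to which we have added nothing.

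Several problems remain. We have no closed formula for the non-hook operators. Section~\ref{sec:nonhook} does not exclude one with $N$-dependent coefficients, of the kind found for a subfamily in \cite{kimura}. The charge $\cK$ is not polynomial in the oscillators, and we do not know whether a covariant charge of bounded degree can separate all $\tau$. For Littlewood-Richardson multiplicities, the Gaudin Hamiltonians have the analogous property \cite{mtv}. Finally, the pairs $(R,A)$ are the superpartitions of Desrosiers, Lapointe and Mathieu \cite{dlm}. We expect, but have not shown, that the $\chi_{R,A}$ restrict on diagonal matrices to multiples of their Jack superpolynomials at $\alpha=1$. That would relate the extremal correlators of these operators to known Pieri rules.

\appendix

\section{Formulae}\label{app:form}

We use the following properties of Young's orthogonal form \cite{ov}. The irrep $V_R$ has a real orthonormal basis $|T\rangle$ labelled by standard tableaux.
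\begin{itemize}
\item The Jucys-Murphy elements act by $y_i|T\rangle=c_T(i)|T\rangle$, where the content of a box is its column number minus its row number. The element $y_n$ commutes with $S_{n-1}$.
\item Let $T'$ be $T$ with $i$ and $i+1$ exchanged. If $T'$ is standard, $(i,i+1)$ preserves the span of $|T\rangle$ and $|T'\rangle$. Otherwise it acts on $|T\rangle$ as $\pm1$.
\item The tableaux with fixed positions of $m+1,\dots,n$ span a copy of the $S_m$ irrep $V_r$, where $r$ is the shape filled by $1,\dots,m$. The projector onto all tableaux with given $r$ belongs to $\C[S_m]$, so it commutes with $S_F$.
\end{itemize}
The last property gives $d_R=\sum_ad_{R\setminus a}$. Since $\kappa_a=n\,d_{R\setminus a}/d_R$, we have $\sum_a\kappa_a=n$, in agreement with \eqref{susy}.

\section{Examples of the operators}\label{app:ex}

\subsection{$R=[2,1]$}

There are two corners, with $\kappa_1=\kappa_2=3/2$, and $f_R=N(N^2-1)$. Formula \eqref{chi} gives
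\begin{align}
\chi_{R,\emptyset}&=\tfrac13\big[(\tr Z)^3-\tr Z^3\big],\nonumber\\
\chi_{R,(1)}&=\tfrac12\big[(\tr Z)^2\tr\psi-\tr Z^2\tr\psi+\tr Z\tr(Z\psi)-\tr(Z^2\psi)\big],\nonumber\\
\chi_{R,(2)}&=\tfrac12\big[(\tr Z)^2\tr\psi+\tr Z^2\tr\psi-\tr Z\tr(Z\psi)-\tr(Z^2\psi)\big],\nonumber\\
\chi_{R,(1,2)}&=\tfrac32\tr(Z\psi)\tr\psi .
\end{align}
Wick contraction gives $N^3-N$ for the norm of $\tr(Z\psi)\tr\psi$. It gives $3N^3-3N$ for the norm of $\chi_{R,(2)}-\chi_{R,(1)}=\tr Z^2\tr\psi-\tr Z\tr(Z\psi)$. Both agree with \eqref{norm}.

\subsection{$R=[3,2,1]$}

This is the smallest diagram with three corners. By \eqref{dich}, the first protected multiplet with $k=2$ therefore has $n=6$ and $\Lambda=[4,1,1]$, and it is unique. Since $\cP$ and $\cS$ agree in hook sectors, its $U(3)$ highest weight state is proportional to
\begin{equation}
\epsilon^{abc}\,\tr(X_a)\,\tr(X_1X_b)\,\tr(X_1^2X_c).
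\end{equation}
This operator has the definite label $R=[3,2,1]$, and its norm is a constant multiple of $f_R=N^2(N^2-1)(N^2-4)$.

\end{document}
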